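\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm0}{Theorem}[section]
\newtheorem{lem0}[thm0]{Lemma}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\IGP}{IGP}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\F_p}
\newcommand{\Hc}{\mathrm H}
\newcommand{\Zc}{\mathrm Z}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}

\title[Galois groups over $p$-adic fields and colourings]{Galois groups over $p$-adic fields and colourings of graphs}
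\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a fixed finite extension of $\Qp$. We show that it is NP-hard, and NP-complete if $p$ is odd, to decide whether a transitive subgroup of $S_n$ is the Galois group of an irreducible polynomial of degree $n$ over $K$. To do so we attach to every graph a solvable transitive group whose realizations over $K$ are counted, up to an explicit factor, by the colourings of the graph with $p^2$ colours. Over a local field of characteristic $p$ the same problem can be solved in polynomial time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $p$ be a prime, $K$ a finite extension of $\Qp$ and $G_K$ its absolute Galois group. The field $K$ has finitely many extensions of each degree $n$, and one would like to recognize, among the transitive subgroups $H$ of $S_n$, those which are their Galois groups. Ramification theory gives a first constraint: the quotient of $H$ by its largest normal $p$-subgroup $O_p(H)$ must be a quotient of the tame Galois group of $K$. In characteristic $p$ this is the only constraint. For a $p$-adic field there are others, which depend on $[K:\Qp]$.

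The case of $p$-groups was the first to be understood. Shafarevich (\cite{Sh}) counted their realizations when $K$ does not contain the $p$-th roots of unity, and Yamagishi (\cite{Ya}) treated the remaining fields. For $p$ odd, Jannsen and Wingberg (\cite{JW}) found a presentation of $G_K$, which reduces the general question to a search through $([K:\Qp]+3)$-tuples of elements of $H$. Roe (\cite{Ro}) turned this into an algorithm for $K=\Qp$ and ran it on groups of order up to $2000$. He also proved one necessary and one sufficient condition for $H$ to be a Galois group, both in terms of the action of $H/O_p(H)$ on $O_p(H)$.

The order of $H$ can be exponential in $n$, so a search through $H$ does not give a practical way of recognizing Galois groups of degree $n$. Is there a criterion which is both necessary and sufficient, and which can be checked in time polynomial in $n$? (Lenstra asked about the complexity of the direct problem, that of computing the Galois group of a given polynomial over $K$, in \cite[Problem 3.9]{Le}.) We prove here that for no $p$-adic field is there such a criterion, unless $\mathrm P=\mathrm{NP}$.

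Here are the precise statements. For a fixed field $K$ consider the following problem.

\medskip
\noindent $\IGP(K)$: {\it given permutations generating a transitive subgroup $H$ of $S_n$, decide whether $H$ is, up to conjugacy, the Galois group of an irreducible separable polynomial of degree $n$ over $K$.}
\medskip

\noindent Taking the fixed field of a point stabilizer, one sees that the answer is yes exactly when the set $\Sur(G_K,H)$ of continuous surjective homomorphisms is non-empty.

\begin{thm0}\label{hard}
Let $K$ be a finite extension of $\Qp$.\\
(i) The problem $\IGP(K)$ is NP-hard, and computing $|\Sur(G_K,H)|$ for transitive $H$ is $\#$P-hard.\\
(ii) If $p$ is odd, these problems are respectively NP-complete and $\#$P-complete.
\end{thm0}

For $p=2$ we prove hardness but not membership in NP (see Remark \ref{two}). Part (i) comes from an exact formula. If $\Gamma$ is a finite graph without loops and with at least one edge, write $\col_\Gamma(k)$ for the number of proper colourings of its vertices with $k$ colours.

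\begin{thm0}\label{graph}
Fix $p$ and an integer $d\ge1$. From $\Gamma$ one can construct in polynomial time a solvable transitive permutation group $H_\Gamma$ such that, for every finite extension $K$ of $\Qp$:\\
(i) if $[K:\Qp]<d$, then $H_\Gamma$ is not a Galois group over $K$;\\
(ii) if $[K:\Qp]>d$, then $H_\Gamma$ is a Galois group over $K$;\\
(iii) if $[K:\Qp]=d$, then
$$|\Sur(G_K,H_\Gamma)|=\kappa(K,\Gamma)\,\col_\Gamma(p^2),$$
where $\kappa(K,\Gamma)$ is an explicit positive rational number which, for fixed $K$, is computable in polynomial time.
\end{thm0}

For instance, with $p=2$ and $d=1$, the group $H_\Gamma$ is a Galois group over $\Q_2$ if and only if $\Gamma$ is four-colourable. Hardness results for the existence of surjections are known when the finite target is fixed and the source varies, for example those of Kuperberg and Samperton for $3$-manifold groups (\cite{KS}). In Theorem \ref{hard} it is the source that is fixed. The size of the input is the degree of $H$ rather than its order. For $p$ odd, the search mentioned above takes time polynomial in $|H|$.

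The proof of Theorem \ref{graph} has an arithmetic half and a group-theoretic half. If $\chi$ is a generic character of $G_K$ with values in a finite field $E$ of characteristic $p$, the extensions of $1$ by $\chi$ form an $E$-vector space of dimension $[K:\Qp]$. Suppose this dimension is $d$. A realization of a group which contains $d$ copies of $\chi$ and one copy of its Tate dual then supplies a basis of that space and a non-zero vector of the dual space. Their cup products form a vector of $E^d$ which is non-zero and otherwise arbitrary. Using one character for each edge of $\Gamma$, and adding commutators, we impose arbitrary linear equations on these vectors. The existence of a solution with no vanishing component is the critical problem of Crapo and Rota (\cite{CR}), which contains graph colouring. That cup products obstruct embedding problems of Heisenberg type is classical, and their role in determining the finite quotients of a duality group is central in the work of Sawin and Wood on $3$-manifolds (\cite{SW}).

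The group-theoretic half consists in making the group transitive of small degree. The obvious construction has one central factor $\Z/p$ per equation, whereas the centre of a transitive group of degree $n$ has order at most $n$. We therefore place the equations among the generators of an ideal of the group algebra of $(\Z/p^s)^2$. Submodules of a permutation module with many generators were used by Kov\'acs and Newman (\cite{KN}) to produce transitive groups needing many generators.

The same groups have two further applications. It is NP-hard to decide whether a transitive group is a decomposition group in some Galois number field (Corollary \ref{decomp}), and NP-complete to decide whether it is a quotient of the fundamental group of a fixed closed orientable surface of genus at least $2$ (Corollary \ref{surface}).

The paper is arranged as follows. After recalling local duality (\S\ \ref{prel}), we attach a group to a system of linear equations (\S\ \ref{I}) and make it act transitively (\S\ \ref{II}). We compute the obstruction to realizing it in \S\ \ref{cup} and count its realizations in \S\ \ref{count}. In \S\ \ref{prel2} we pass from graphs to equations, in \S\ \ref{cert} we treat membership in NP, and in \S\ \ref{main} we prove the two theorems. The appendix shows that $\IGP(K)$ is solvable in polynomial time when $K$ is a local field of characteristic $p$.

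Throughout, homomorphisms and cochains on $G_K$ are continuous, and $\omega:G_K\to\Fp^\times$ is the mod $p$ cyclotomic character. If $L$ is a vector space and $\chi$ a character, $L(\chi)$ denotes $L$ with the action given by $\chi$. We write $\Zc^1$ for $1$-cocycles and $\Phi(H)$ for the Frattini subgroup of $H$. NP-hardness refers to polynomial-time many-one reductions, and $\#$P-hardness to polynomial-time Turing reductions.

\section{Local results}

\subsection{Some preliminaries}\label{prel}

We collect the facts on $G_K$ that we need and choose a supply of characters.

Let $K$ be a finite extension of $\Qp$ of degree $d_K$ and put $G=G_K$. We fix an isomorphism $\Hc^2(G,\Fp(\omega))\cong\Fp$. It gives $\Hc^2(G,L(\omega))=L$, functorially in the finite $\Fp$-vector space $L$. If $M$ is a finite $\Fp[G]$-module, let $M_\omega$ be its largest quotient on which $G$ acts through $\omega$.

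\begin{lem}\label{tate}
(i) The map $\Hc^2(G,M)\to\Hc^2(G,M_\omega)=M_\omega$ is an isomorphism.\\
(ii) We have $|\Zc^1(G,M)|=|M|^{d_K+1}|M_\omega|$.\\
(iii) Let $E$ be a finite extension of $\Fp$ and $\chi:G\to E^\times$ a character whose image is not contained in $\Fp^\times$. Then $\dim_E\Hc^1(G,E(\chi))=d_K$, and the cup product
$$\Hc^1(G,E(\chi))\times\Hc^1(G,E(\chi^{-1}\omega))\longrightarrow\Hc^2(G,E(\omega))=E$$
is a perfect $E$-bilinear pairing.
\end{lem}
\begin{proof}
We use Tate's local duality and Euler characteristic formula (\cite[Ch.VII, \S\S\ 2--3]{NSW}). The first says that $\Hc^i(G,M)$ and $\Hc^{2-i}(G,\Hom(M,\Fp(\omega)))$ are dual under the cup product. The second says that
$$|\Hc^1(G,M)|=|M|^{d_K}\,|\Hc^0(G,M)|\,|\Hc^2(G,M)|.$$
Duality for $i=2$ gives (i). There are $|M|/|\Hc^0(G,M)|$ coboundaries, whence (ii). In (iii) we have $\chi\ne1,\omega$, so $\Hc^0$ and $\Hc^2$ vanish, and the trace form identifies $E(\chi^{-1}\omega)$ with $\Hom(E(\chi),\Fp(\omega))$.
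\end{proof}

Fix integers $d\ge1$ and $N\ge1$. For the moment $d$ is unrelated to $d_K$. Let $r$ be the least prime such that $r>p$ and $p^{r-1}\ge2rN$, and let $s$ be the least integer such that $p^s\ge rdN$. Put
$$E=\F_{p^r},\qquad m=\frac{p^r-1}{p-1},$$
$$T_1=\Z/m,\quad T_2=(\Z/(p-1))^2,\quad R=(\Z/p^s)^2,\quad T=T_1\times T_2,\quad \Delta=T\times R.$$
We write these groups multiplicatively. As $r$ is an odd prime larger than $p$ and $m\equiv r \bmod (p-1)$, the integer $m$ is odd and the orders of $T_1$, $T_2$, $R$ are pairwise coprime. Let $\Psi=\Hom(T_2,\Fp^\times)$, a group of order $(p-1)^2$. We view characters of $T_1$ or $T_2$ as characters of $T$ and of $\Delta$.

\begin{lem}\label{delta}
There is a surjection $f:G\to\Delta$. For every such $f$ there is a unique $\psi_f\in\Psi$ with $\omega=\psi_f\circ f$.
\end{lem}
\begin{proof}
We have $K^\times\cong\Z\times\mu(K)\times\Z_p^{d_K}$, where $\mu(K)$ is cyclic of order divisible by $p-1$. By local class field theory each of $T_1$, $T_2$, $R$ is a quotient of $G$. So is their product, since their orders are coprime. The same description shows that $\Hom(G,\Fp^\times)$ has order $(p-1)^2$. The injection $\psi\mapsto\psi\circ f$ from $\Psi$ to this group is therefore bijective.
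\end{proof}

\begin{lem}\label{chars}
There are characters $\chi_1,\dots,\chi_N:T_1\to E^\times$ such that the $2rN$ characters $\chi_i^{\pm p^j}$, for $1\le i\le N$ and $0\le j<r$, are distinct. The $\Fp[\Delta]$-modules $E(\chi_i)$ and $E(\chi_i^{-1}\psi)$, for $1\le i\le N$ and $\psi\in\Psi$, are then simple and pairwise non-isomorphic, with endomorphism ring $E$.
\end{lem}
\begin{proof}
Let $\chi:T_1\to E^\times$ be non-trivial. Since $m$ is prime to $p-1$, we have $\chi^p\ne\chi$, so the Frobenius orbit of $\chi$ has $r$ elements. If $\chi^{-1}=\chi^{p^j}$, then $r$ divides $2j$, hence $j$. Thus $\chi^2=1$, which is impossible as $m$ is odd. The $m-1\ge p^{r-1}\ge2rN$ non-trivial characters therefore fall into sets $\{\chi^{\pm p^j}\}$ of size $2r$, and we pick the $\chi_i$ in $N$ different sets.

As $r$ is prime, the values of $\chi_i$, and those of $\chi_i^{-1}\psi$, generate the field $E$. This gives the simplicity and the endomorphism rings. The modules are non-isomorphic because the Frobenius orbits of their characters are distinct.
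\end{proof}

\subsection{From linear equations to groups I}\label{I}

We attach a finite group to a system of $\Fp$-linear equations in $N$ unknown vectors of $E^d$.

We write an element of $(E^d)^N$ as $t=(t_i)_{1\le i\le N}$ with $t_i=(t_{ik})_{1\le k\le d}$.

\begin{definit}
An $\Fp$-subspace $W$ of $(E^d)^N$ is {\it thin} if it contains no non-zero $E$-subspace. We put
$$W^\times=\{t\in W,\ t_i\ne0\text{ for all }i\}.$$
\end{definit}

Fix a thin subspace $W$ and put $e=rdN-1$. The group algebra
$$\Lambda=\Fp[R]=\Fp[X,Y]/(X^{p^s},Y^{p^s})$$
is graded by the degree, and its augmentation ideal is $\gm=(X,Y)$. Since $e<p^s$, its part $\Lambda_e$ of degree $e$ has the basis $X^jY^{e-j}$, $0\le j\le e$. We write $\Tr$ for the trace $E\to\Fp$ and for its $\Lambda$-linear extension $E\otimes\Lambda\to\Lambda$.

The subspace $W$ can be defined by $e+1$ equations, not necessarily independent, of the form
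$$\sum_{i,k}\Tr(\varepsilon_{ikj}t_{ik})=0\qquad(0\le j\le e)$$
with $\varepsilon_{ikj}\in E$. Setting $h_{ik}=\sum_j\varepsilon_{ikj}X^jY^{e-j}\in E\otimes\Lambda_e$, we have
\begin{equation}\label{W}
W=\ker\ell,\qquad\text{where}\quad \ell:(E^d)^N\to\Lambda_e,\quad \ell(t)=\sum_{i,k}\Tr(t_{ik}h_{ik}).
\end{equation}
Let $\ga_i$ be the ideal of $E\otimes\Lambda$ generated by $h_{i1},\dots,h_{id}$, and let $\gb$ be the ideal $\sum_i\Tr(\ga_i)$ of $\Lambda$.

\begin{lem}\label{ideals}
(i) The images of $h_{i1},\dots,h_{id}$ form an $E$-basis of $\ga_i/\gm\ga_i$.\\
(ii) Taking the part of degree $e$ identifies $\gb/\gm\gb$ with the image of $\ell$.
\end{lem}
\begin{proof}
If an ideal $\mathfrak c$ is generated by homogeneous elements of degree $e$, then $\gm\mathfrak c$ is its part of degree $>e$. Hence $\mathfrak c/\gm\mathfrak c$ is identified with the linear span of the generators. The ideal $\gb$ is generated by the $\Tr(xh_{ik})$ for $x\in E$, which gives (ii). For (i), suppose that $\sum_kx_kh_{ik}=0$ with $x=(x_k)\in E^d$. By (\ref{W}), all $E$-multiples of the vector which has $x$ in position $i$ and $0$ elsewhere lie in $W$. As $W$ is thin, $x=0$.
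\end{proof}

Let $\mathcal F$ be the space of functions $T\to\Lambda$. The group $T$ acts on it by $(\tau u)(x)=u(x\tau)$, and $R$ acts by multiplication on the values. Consider the $\Fp[\Delta]$-modules
$$A=\bigoplus_i\ga_i(\chi_i),\qquad B=\bigoplus_i\bigoplus_{\psi\in\Psi}E(\chi_i^{-1}\psi),$$
where $R$ acts by multiplication on $\ga_i$ and trivially on $B$. We regard $a=(a_i)\in A$ and $b=(b_{i\psi})\in B$ as functions on $T$ through the formulas
$$a(x)=\sum_i\Tr\big(\chi_i(x)a_i\big)\in\Lambda,\qquad b(x)=\sum_{i,\psi}\psi(x)\Tr\big(\chi_i(x)^{-1}b_{i\psi}\big)\in\Fp.$$
These two maps are $\Delta$-equivariant if $R$ acts trivially on $\Fp$-valued functions. They are injective: expand the traces as sums of Frobenius conjugates, then use Lemma \ref{chars} and the linear independence of characters.

Let $C\subseteq\mathcal F$ be the span of the pointwise products $ab$ for $a\in A$ and $b\in B$. It is a submodule, since $\delta(ab)=(\delta a)(\delta b)$ for $\delta\in\Delta$.

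\begin{definit}\label{H}
Let $P$ be the set $A\times B\times C$ with the group law
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
We put $H(W)=P\rtimes\Delta$, where $\Delta$ acts on each coordinate.
\end{definit}

The group $H(W)$ is solvable. It depends on the choices made above, but not on $K$. Put
\begin{equation}\label{M}
M=A/\gm A\oplus B=\bigoplus_{i,k}E(\chi_i)h_{ik}\ \oplus\ \bigoplus_{i,\psi}E(\chi_i^{-1}\psi),
\end{equation}
where the second equality is Lemma \ref{ideals}(i).

\begin{lem}\label{frattini}
The kernel of the natural surjection $H(W)\to M\rtimes\Delta$ is contained in $\Phi(H(W))$.
\end{lem}
\begin{proof}
The subgroup $Q=P\rtimes R$ is a normal $p$-subgroup of $H(W)$, so $[Q,Q]\subseteq\Phi(Q)\subseteq\Phi(H(W))$. The commutator of $(a,0,0)$ and $(0,b,0)$ is $(0,0,ab)$. The commutator of $\rho\in R$ and $(a,0,0)$ is $(\rho a-a,0,0)$. These elements generate the kernel.
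\end{proof}

\subsection{From linear equations to groups II}\label{II}

We show that $H(W)$ has a faithful transitive action of small degree.

Identify $\Lambda$ with the space of functions $R\to\Fp$ by writing $\lambda=\sum_{\rho}\lambda(\rho)\rho^{-1}$. Then $\mathcal F$ becomes the space of functions $\Delta\to\Fp$, with the action $(\delta u)(x)=u(x\delta)$. We view $b\in B$ as a function on $\Delta$ through the projection to $T$. With these conventions $A$, $B$ and $C$ are translation-invariant spaces of functions $\Delta\to\Fp$, and $ab$ is still the pointwise product.

\begin{prop}\label{transitive}
The formulas
\begin{align*}
(a,b,c)\cdot(x,y,z)&=\big(x,\ y+b(x),\ z+a(x)y+c(x)\big),\\
\delta\cdot(x,y,z)&=(x\delta^{-1},\ y,\ z)
\end{align*}
define a faithful transitive action of $H(W)$ on $\Delta\times\Fp\times\Fp$.
\end{prop}
\begin{proof}
Applying $(a',b',c')$ and then $(a,b,c)$ to $(x,y,z)$ gives
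$$\big(x,\ y+(b+b')(x),\ z+(a+a')(x)y+(c+c'+ab')(x)\big),$$
in agreement with Definition \ref{H}. Conjugating the permutation $(a,b,c)$ by the permutation $\delta$ gives $(\delta a,\delta b,\delta c)$. We thus have an action of $H(W)$.

Suppose that $(a,b,c)\delta$ acts trivially. The first coordinate gives $\delta=1$ and the second gives $b=0$. The third gives $c=0$ when $y=0$, and then $a=0$ when $y=1$.

The spaces $A$ and $B$ are non-zero and translation-invariant. They therefore contain functions $a$ and $b$ with $a(1)=b(1)=1$. The elements $(0,b,0)$ and $(0,0,ab)$ generate a group which is transitive on $\{1\}\times\Fp\times\Fp$, and $\Delta$ is transitive on the first coordinate.
\end{proof}

\subsection{Values of cup products}\label{cup}

We describe the surjections $G\to H(W)$ which lift a given surjection $f:G\to\Delta$.

The group $G$ acts on $A$, $B$, $C$ and $M$ through $f$. The lifts of $f$ to $H(W)/C=(A\oplus B)\rtimes\Delta$ are the maps $g\mapsto(\alpha(g),\beta(g))f(g)$ with $\alpha\in\Zc^1(G,A)$ and $\beta\in\Zc^1(G,B)$. By (\ref{M}), the class of $(\alpha,\beta)$ in $\Hc^1(G,M)$ has components
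$$u_{ik}\in\Hc^1(G,E(\chi_i)),\qquad v_{i\psi}\in\Hc^1(G,E(\chi_i^{-1}\psi)).$$
With $\psi_f$ as in Lemma \ref{delta}, we define $t(\alpha,\beta)\in(E^d)^N$ by
$$t(\alpha,\beta)_{ik}=u_{ik}\cup v_{i\psi_f}\in\Hc^2(G,E(\omega))=E.$$

\begin{lem}\label{coinv}
There is an isomorphism from $C_\omega$ onto the image of $\ell$ which, for $a\in A$ and $b\in B$, sends the class of $ab$ to
$$\sum_{i,k}\Tr\big(\overline a_{ik}\,b_{i\psi_f}\,h_{ik}\big).$$
Here the $\overline a_{ik}\in E$ are defined by $a_i\equiv\sum_k\overline a_{ik}h_{ik}$ modulo $\gm\ga_i$.
\end{lem}
\begin{proof}
Write $\psi=\psi_f$. As $|T|$ is prime to $p$, we can define
$$\pi:\mathcal F\to\Lambda(\psi),\qquad \pi(u)=\frac1{|T|}\sum_{x\in T}\psi(x)^{-1}u(x).$$
This map is $\Delta$-equivariant. It is bijective on the $\psi$-isotypic component of $\mathcal F$ under $T$ and kills the other isotypic components. Hence $\pi(C)$ is the largest quotient of $C$ on which $T$ acts through $\psi$. Since $f$ is surjective and $\omega=\psi\circ f$, it follows that $C_\omega=\pi(C)/\gm\pi(C)$.

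Let $\varphi$ be the Frobenius of $E$, extended $\Lambda$-linearly to $E\otimes\Lambda$. Then
$$(ab)(x)=\sum_{i,i',\psi'}\ \sum_{0\le j,j'<r}\chi_i(x)^{p^j}\chi_{i'}(x)^{-p^{j'}}\psi'(x)\,\varphi^j(a_i)\,\varphi^{j'}(b_{i'\psi'}).$$
By Lemma \ref{chars}, the character in this sum equals $\psi$ exactly when $i=i'$, $j=j'$ and $\psi'=\psi$. Orthogonality of characters gives
$$\pi(ab)=\sum_i\Tr(a_ib_{i\psi}).$$
In particular $\pi(C)=\gb$. We conclude by taking parts of degree $e$ and applying Lemma \ref{ideals}(ii).
\end{proof}

\begin{prop}\label{lift}
Let $(\alpha,\beta)\in\Zc^1(G,A\oplus B)$.\\
(i) The corresponding homomorphism $G\to H(W)/C$ lifts to $H(W)$ if and only if $t(\alpha,\beta)\in W$. In that case the number of lifts is $|C|^{d_K+1}|E|^{dN}/|W|$.\\
(ii) Such a lift is surjective if and only if, for every $i$, the classes $u_{i1},\dots,u_{id}$ are linearly independent over $E$ and all the $v_{i\psi}$ are non-zero.
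\end{prop}
\begin{proof}
(i) A map $g\mapsto(\alpha(g),\beta(g),\gamma(g))f(g)$ is a homomorphism if and only if
$$\gamma(gg')=\gamma(g)+g\gamma(g')+\alpha(g)\cdot g\beta(g'),$$
that is, if and only if the coboundary of $\gamma$ is $-\alpha\cup\beta$. A lift thus exists exactly when the class of $\alpha\cup\beta$ in $\Hc^2(G,C)$ is zero, and the lifts then form a torsor under $\Zc^1(G,C)$.

By Lemma \ref{tate}(i), this class is zero if and only if its image in $\Hc^2(G,C_\omega)=C_\omega$ is zero. By Lemma \ref{coinv}, the pairing $A\times B\to C_\omega$ is obtained by projecting to $M$, applying the multiplications $E(\chi_i)\times E(\chi_i^{-1}\omega)\to E(\omega)$, and composing with $\ell$. By functoriality of the cup product, the image of the class is $\ell(t(\alpha,\beta))$. The first assertion now follows from (\ref{W}). The second follows from Lemma \ref{tate}(ii), since $|C_\omega|=|E|^{dN}/|W|$.

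(ii) By Lemma \ref{frattini}, the lift is surjective if and only if the image $S$ of $G$ in $M\rtimes\Delta$ is the whole group. We claim that $S$ is a proper subgroup if and only if there is a $\Delta$-equivariant surjection $\lambda:M\to V$, with $V$ simple, which sends the class of $(\alpha,\beta)$ to $0\in\Hc^1(G,V)$.

If there is such a $\lambda$, the image of $S$ in $V\rtimes\Delta$ is conjugate to $\Delta$, so $S$ is proper. Conversely, suppose that $S$ is proper. As $S$ surjects onto $\Delta$, the intersection $S\cap M$ is a proper submodule of $M$. It therefore lies in the kernel of some surjection $\lambda:M\to V$ with $V$ simple. The cocycle $\lambda\circ(\alpha,\beta)$ then vanishes on $\ker f$, so it is inflated from $\Delta$. But $\Hc^1(\Delta,V)=0$, because $T_1$ has order prime to $p$ and $V^{T_1}=0$. This proves the claim.

By Lemma \ref{chars}, the images of the class of $(\alpha,\beta)$ under the various $\lambda$ are the non-trivial $E$-linear combinations of $u_{i1},\dots,u_{id}$ for a single $i$, and the multiples of a single $v_{i\psi}$ by elements of $E^\times$. This gives (ii).
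\end{proof}

\subsection{Counting realizations}\label{count}

We deduce the local result in its final form.

Put
$$\theta=(1-p^{-rd})^{(p-1)^2-1}\prod_{k=1}^d(1-p^{-rk}).$$

\begin{thm}\label{local}
Let $W\subset(E^d)^N$ be thin.\\
(i) If $d_K<d$, then $\Sur(G,H(W))$ is empty.\\
(ii) If $d_K>d$, then $\Sur(G,H(W))$ is non-empty.\\
(iii) If $d_K=d$, then
$$|\Sur(G,H(W))|=|\Sur(G,\Delta)|\;|P|^{d+1}\;\theta^N\;\frac{|W^\times|}{|W|}.$$
\end{thm}
\begin{proof}
Every surjection onto $H(W)$ lifts a surjection $f:G\to\Delta$, and there is at least one $f$ by Lemma \ref{delta}. Fix such an $f$. The group $T_1$ has no non-zero coinvariants on $A$, $\gm A$ or $B$, and $\psi_f$ is trivial on $T_1$. Hence $A_\omega=(\gm A)_\omega=B_\omega=0$. By Lemma \ref{tate}, the group $\Zc^1(G,A\oplus B)$ has order $(|A||B|)^{d_K+1}$, and $\Hc^2(G,\gm A)=0$. The latter shows that the homomorphism
\begin{equation}\label{onto}
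\Zc^1(G,A\oplus B)\longrightarrow\Hc^1(G,M)
\end{equation}
is surjective. The classes $u_{ik}$ and $v_{i\psi}$ can thus be prescribed freely, each in an $E$-vector space of dimension $d_K$.

If $d_K<d$, the classes $u_{i1},\dots,u_{id}$ are never independent, and (i) follows from Proposition \ref{lift}(ii).

If $d_K>d$, choose $u_{i1},\dots,u_{id}$ independent for each $i$. Choose $v_{i\psi_f}$ non-zero and orthogonal to them, and choose the other $v_{i\psi}$ non-zero. Then $t(\alpha,\beta)=0$ lies in $W$, and Proposition \ref{lift} gives (ii).

Suppose that $d_K=d$. The fibres of (\ref{onto}) all have the same size, so we may compute in $\Hc^1(G,M)$ the proportion of pairs $(\alpha,\beta)$ satisfying both conditions of Proposition \ref{lift}. For each $i$, the proportion of tuples $(u_{i1},\dots,u_{id})$ which are bases is $\prod_{k=1}^d(1-p^{-rk})$. For each $i$ and each $\psi\ne\psi_f$, the proportion of non-zero $v_{i\psi}$ is $1-p^{-rd}$. Once the bases are chosen, Lemma \ref{tate}(iii) shows that
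$$v_{i\psi_f}\longmapsto(u_{ik}\cup v_{i\psi_f})_{1\le k\le d}$$
is an isomorphism onto $E^d$. The remaining conditions, that $t(\alpha,\beta)\in W$ and that every $v_{i\psi_f}$ is non-zero, therefore say exactly that $t(\alpha,\beta)\in W^\times$. The proportion we want is $\theta^N|W^\times|/|E|^{dN}$, and the number of surjective lifts of $f$ is
$$(|A||B|)^{d+1}\cdot\frac{\theta^N|W^\times|}{|E|^{dN}}\cdot\frac{|C|^{d+1}|E|^{dN}}{|W|}=|P|^{d+1}\theta^N\frac{|W^\times|}{|W|}.$$
This does not depend on $f$, which proves (iii).
\end{proof}

\begin{rem}\label{comments}
(i) When $d_K=d$, the proof shows that $H(W)/C$ is always a Galois group over $K$. Since $C$ lies in the Frattini subgroup of $O_p(H(W))$, the obstruction cannot be read off from the action of $T$ on the Frattini quotient of $O_p(H(W))$.\\
(ii) An abstract group does not come with a cyclotomic character. The factor $T_2$ forces $\omega$ to factor through every realization of $\Delta$. The sum over all $\psi\in\Psi$ in the definition of $B$ then ensures that the same equations are imposed whichever $\psi$ turns out to be $\omega$.\\
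(iii) The only properties of $G$ used in \S\S\ \ref{cup} and \ref{count} are Lemmas \ref{tate} and \ref{delta}.
\end{rem}

\section{Complexity results}

\subsection{Some preliminaries}\label{prel2}

We recall what we need from complexity theory and define the groups $H_\Gamma$.

For each fixed integer $k\ge3$, deciding whether $\col_\Gamma(k)\ne0$ is NP-complete. See \cite{GJS} for $k=3$; one passes from $k$ to $k+1$ by adding a vertex joined to all the others. Computing $\col_\Gamma(k)$ is $\#$P-hard (\cite{JVW}). For a subgroup of $S_n$ given by generators, one can test membership, compute the order and compute normal closures in polynomial time (\cite{FHL}).

Fix $p$ and $d$. Let $\Gamma$ have vertex set $\mathcal V$ and $N\ge1$ edges, and let $i^+$ and $i^-$ be the two ends of the $i$-th edge. Take $r$, $E$, $\Delta$ as in \S\ \ref{prel} and choose an $\Fp$-subspace $U\subset E^d$ of dimension $2$. Let $W_\Gamma$ be the image of the linear map
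$$\partial:U^{\mathcal V}\longrightarrow(E^d)^N,\qquad \partial(x)_i=x_{i^+}-x_{i^-}.$$

\begin{lem}\label{colour}
The subspace $W_\Gamma$ is thin, and $|W_\Gamma^\times|/|W_\Gamma|=\col_\Gamma(p^2)/p^{2|\mathcal V|}$.
\end{lem}
\begin{proof}
A non-zero $E$-subspace of $W_\Gamma$ would project, for some $i$, onto a non-zero $E$-subspace of $E^d$ contained in $U$. This is impossible since $r\ge3$. Next, $\partial(x)$ lies in $W_\Gamma^\times$ if and only if $x$ is a proper colouring of $\Gamma$ by the $p^2$ elements of $U$. The formula follows because the fibres of $\partial$ over $W_\Gamma$ all have the same size.
\end{proof}

We put $H_\Gamma=H(W_\Gamma)$, with the action of Proposition \ref{transitive}.

\begin{lem}\label{poly}
The degree of $H_\Gamma$ is $O(N^7)$. Permutations generating $H_\Gamma$, and the integer $|P|$, can be computed from $\Gamma$ in polynomial time.
\end{lem}
\begin{proof}
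The implied constants depend only on $p$ and $d$. There is an integer $r_0\le2\log_pN+O(1)$ such that every integer $r'\ge r_0$ satisfies $r'>p$ and $p^{r'-1}\ge2r'N$. By Bertrand's postulate $r\le2r_0$, so $|E|=O(N^4)$. Moreover $p^s\le prdN$. The degree $p^2|\Delta|=p^{2s+2}(p-1)^2m$ is therefore $O(N^7)$.

In particular the field $E$ and the characters $\chi_i$ can be found by exhaustive search. The $h_{ik}$, and bases of $A$, $B$ and $C$ as spaces of functions on $\Delta$, are obtained by linear algebra over $\Fp$ in polynomial dimension. These bases and the elements of $\Delta$ generate $H_\Gamma$, and Proposition \ref{transitive} gives their action.
\end{proof}

\subsection{Certificates}\label{cert}

For $p$ odd, we check that a surjection $G_K\to H$ can be verified in polynomial time.

Let $q$ be the cardinality of the residue field of $K$. For a prime $l$, let $\pi_l\in\widehat\Z$ be the idempotent such that $\pi_l\widehat\Z=\Z_l$. We use the theorem of Jannsen and Wingberg in the following form.

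\begin{thm}[\cite{JW}, {\cite[Thm.7.5.14]{NSW}}]\label{jw}
Suppose that $p$ is odd. The group $G_K$ is the profinite group on generators $\sigma,\tau,x_0,\dots,x_{d_K}$ subject to the following conditions:\\
(i) the closed normal subgroup generated by the $x_j$ is a pro-$p$ group;\\
(ii) $\sigma\tau\sigma^{-1}=\tau^q$;\\
(iii) $w(\sigma,\tau,x_0,\dots,x_{d_K})=1$.\\
Here $w$ is an explicit expression, depending only on $K$, formed by finitely many products, inverses and powers. Each exponent is an integer, or $\pi_2$, or of the form $a\pi_p$ with $a\in\Z_p$ algebraic over $\Q$.
\end{thm}

The $p$-adic exponents in the cited formulas are built from $1/(p-1)$ and from lifts to $\Z_p$ of the action of $G_K$ on a finite group of roots of unity. We take these lifts to be algebraic, which gives the last assertion.

\begin{prop}\label{np}
If $p$ is odd, then $\IGP(K)$ belongs to NP and $H\mapsto|\Sur(G_K,H)|$ belongs to $\#$P.
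\end{prop}
\begin{proof}
By Theorem \ref{jw}, $\Sur(G_K,H)$ is in bijection with the set of tuples $(\sigma,\tau,x_0,\dots,x_{d_K})$ in $S_n$ which generate $H$ and satisfy (i), (ii) and (iii) in $H$. Such a tuple has size polynomial in $n$. That it generates $H$ and satisfies (i) is checked by the algorithms of \cite{FHL}, and (ii) is immediate. For (iii) it suffices to know each of the finitely many exponents modulo $n!$. These residues are computed in polynomial time by Hensel's lemma and the Chinese remainder theorem. The powers are then evaluated by repeated squaring.
\end{proof}

\begin{rem}\label{two}
For $p=2$ the same proof applies whenever $G_K$ has a presentation of this shape. Diekert (\cite{Di}) has given presentations for the dyadic fields $K$ such that $K(\sqrt{-1})/K$ is unramified. We do not pursue membership in NP for $p=2$. The hardness statements use no presentation and hold for all $p$.
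\end{rem}

\subsection{Main results}\label{main}

We prove the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{graph}]
The group $H_\Gamma$ is defined because $W_\Gamma$ is thin (Lemma \ref{colour}). It is solvable and transitive, and it is constructed in polynomial time (Proposition \ref{transitive} and Lemma \ref{poly}). Theorem \ref{local} and Lemma \ref{colour} give (i), (ii) and the formula in (iii), with
$$\kappa(K,\Gamma)=|\Sur(G_K,\Delta)|\;|P|^{d+1}\;\theta^N\;p^{-2|\mathcal V|}.$$
This number is positive by Lemma \ref{delta}. By class field theory, $|\Sur(G_K,\Delta)|$ is the number of continuous surjections $\Z\times\mu(K)\times\Z_p^d\to\Delta$. It can be found by running through the polynomially many $(d+2)$-tuples of elements of $\Delta$. Together with Lemma \ref{poly}, this shows that $\kappa(K,\Gamma)$ is computable in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
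Apply Theorem \ref{graph} with $d=[K:\Qp]$. The group $H_\Gamma$ is a Galois group over $K$ if and only if $\col_\Gamma(p^2)\ne0$. Moreover $\col_\Gamma(p^2)$ is recovered from $|\Sur(G_K,H_\Gamma)|$ in polynomial time. Since $p^2\ge3$, part (i) follows from the facts recalled in \S\ \ref{prel2}. Part (ii) then follows from Proposition \ref{np}.
\end{proof}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, the failure of a transitive group to be a Galois group over $K$ cannot always be certified by an obstruction checkable in polynomial time.

\begin{cor}\label{decomp}
It is NP-hard to decide whether a transitive permutation group is isomorphic to the decomposition group of some prime in some finite Galois extension of $\Q$.
\end{cor}
\begin{proof}
By Krasner's lemma, these decomposition groups are exactly the Galois groups over the various fields $\Q_l$. Fix $p$ and take $d=1$. If $l\ne p$, a Sylow $p$-subgroup of a Galois group over $\Q_l$ embeds in the tame quotient, so it is generated by two elements. The Sylow $p$-subgroup $P\rtimes R$ of $H_\Gamma$ has the quotient $B$, which is elementary abelian of rank at least $r\ge3$. So $H_\Gamma$ is a decomposition group if and only if it is a Galois group over $\Qp$, that is, if and only if $\col_\Gamma(p^2)\ne0$.
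\end{proof}

\begin{cor}\label{surface}
Let $\Pi$ be the fundamental group of a closed orientable surface of fixed genus $g\ge2$. It is NP-complete to decide whether a transitive permutation group is a quotient of $\Pi$, even if one restricts to solvable groups.
\end{cor}
\begin{proof}
Membership in NP is clear from the usual presentation of $\Pi$. Take $G=\Pi$, $\omega=1$, and $2g-2$ in place of $d_K$. Lemma \ref{tate} holds by Poincar\'e duality and because the surface is aspherical of Euler characteristic $2-2g$. Lemma \ref{delta} holds with $\psi_f=1$, because $\Delta$ is abelian and generated by two elements. By Remark \ref{comments}(iii), Theorem \ref{local} holds for $\Pi$. With $d=2g-2$, the group $H_\Gamma$ is thus a quotient of $\Pi$ if and only if $\col_\Gamma(p^2)\ne0$.
\end{proof}

\section{Appendix: Equal characteristic}

We show that the problem is easy over a local field of characteristic $p$.

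Let $K=\F_q((\varpi))$ with $q$ a power of $p$. The first lemma is a well-known consequence of Koch's description of $G_K$ (\cite{Ko}). We include a direct proof.

\begin{lem0}\label{charp}
A finite group $H$ is a Galois group over $K$ if and only if $H/O_p(H)$ is generated by two elements $\sigma,\tau$ with $\sigma\tau\sigma^{-1}=\tau^q$.
\end{lem0}
\begin{proof}
The condition says that $H/O_p(H)$ is a quotient of the tame Galois group of $K$ (\cite[Ch.VII, \S\ 5]{NSW}). It is necessary because wild inertia is a normal pro-$p$ subgroup.

For the converse, let $V$ be a non-zero finite $\Fp[G_K]$-module and $K^s$ a separable closure of $K$. Put $D=(V\otimes K^s)^{G_K}$, a $K$-vector space of dimension $\dim V$, and let $\varphi$ be induced by the $p$-th power map of $K^s$. The Artin--Schreier sequence gives
$$\Hc^2(G_K,V)=0,\qquad \Hc^1(G_K,V)=D/(\varphi-1)D.$$
For an integer $j\ge0$, let $D_j\subset D$ consist of the elements whose coordinates, in an $\Fp$-basis of $V$, have valuation at least $-j$. Then $D_0$ is a lattice and $|D_j/D_0|=q^{j\dim V}$. If $(\varphi-1)x\in D_{pj}$, then $x\in D_j$. The image of $D_{pj}$ in $D/((\varphi-1)D+D_0)$ thus has at least $q^{(p-1)j\dim V}$ elements. Hence $\Hc^1(G_K,V)$ is infinite.

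We now argue by induction on $|O_p(H)|$. Let $V\subseteq O_p(H)$ be a minimal normal subgroup of $H$, and let $f:G_K\to H/V$ be a surjection. By the above, $f$ has infinitely many lifts to $H$. The image of a non-surjective lift is a complement to $V$, by minimality of $V$. Such a lift is the composite of $f$ with one of the finitely many sections of $H\to H/V$. So some lift is surjective.
\end{proof}

\begin{lem0}\label{small}
If $H\subseteq S_n$ is transitive and $H/O_p(H)$ is metacyclic, then $|H/O_p(H)|\le n^6$.
\end{lem0}
\begin{proof}
A metacyclic group is a product of two cyclic subgroups. It is therefore enough to show that the exponent of $H$ is at most $n^3$. The condition on $H/O_p(H)$ passes to subgroups and quotients of $H$. We use induction on $n$, the case $n=1$ being trivial.

Suppose that $H$ has blocks of size $b$ with $1<b<n$. Let $H_1$ be the group induced on the set of blocks, and $H_2$ the group induced on one block by its stabilizer. The kernel of $H\to H_1$ embeds in a power of $H_2$. The exponent of $H$ is then at most $(n/b)^3b^3$.

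Suppose that $H$ is primitive. As $H$ is solvable, we have $H=V\rtimes H_0$, where $V$ is the unique minimal normal subgroup, $V$ is elementary abelian of order $n$, and $H_0\subseteq\GL(V)$ is irreducible. Then $O_p(H)$ is either trivial or equal to $V$, so $H_0$ is metacyclic. An element of $\GL(V)$ generates a ring with at most $n$ elements, so its order is less than $n$. Thus $|H|\le n^3$.
\end{proof}

\begin{thm0}
If $K$ is a local field of characteristic $p$, then $\IGP(K)$ can be solved in polynomial time.
\end{thm0}
\begin{proof}
The subgroup $O_p(H)$ of a permutation group can be computed in polynomial time (\cite{KL}). If its index exceeds $n^6$, the answer is no by Lemmas \ref{charp} and \ref{small}. Otherwise we list the elements of $H/O_p(H)$ and test the condition of Lemma \ref{charp} on each of the at most $n^{12}$ pairs.
\end{proof}

\end{document}
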